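\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbf E}
\newcommand{\bz}{\mathbf z}
\newcommand{\cN}{\mathcal N}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Nadd}{N_{\mathrm{add}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\artanh}{artanh}

\title{Microscopic Limits of Real and Quaternion\\ Wilson Dirac Ensembles}
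\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the random matrix model for the non-Hermitian Wilson Dirac operator in the Dyson classes $\beta=1$ and $\beta=4$, which correspond to two-colour and adjoint QCD. Its microscopic spectrum had been determined only for $\beta=2$. In the first part we express the microscopic limits of all correlation functions of the real and complex eigenvalues as explicit finite-dimensional integrals, for every index $\nu$ and every lattice spacing. For $\beta=1$ this gives the two densities asked for by Kieburg, Verbaarschot and Zafeiropoulos. The second part concerns the mean number of additional real modes as a function of the rescaled squared lattice spacing $t$. We prove that it is asymptotic to $(32t/(\beta\pi^3))^{1/2}$ as $t\to\infty$, and to an explicit multiple of $t^{\beta(\nu+1)/2}$ as $t\to0$.
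\end{abstract}

\section{Introduction}

Damgaard, Splittorff and Verbaarschot \cite{DSV} introduced a random matrix model for the low-lying eigenvalues of the Wilson Dirac operator of lattice QCD. Let $\F=\R,\C$ or $\HH$, let $\beta=\dim_\R\F$, and fix an integer $\nu\ge0$ and $t>0$. The model is the matrix of size $N=2n+\nu$ given by
\begin{equation}\label{model}
D=\gamma H,\qquad H=\begin{pmatrix}A&W\\W^*&B\end{pmatrix},\qquad \gamma=\diag(1_{n+\nu},-1_n),
\end{equation}
where $H$ is Hermitian over $\F$ and has density proportional to
\[
\exp\Big(-\frac{\beta}{4t}\big(\Tr A^2+\Tr B^2\big)-\frac{\beta}{2n}\Tr WW^*\Big).
\]
In this normalisation the eigenvalues near the origin have spacing of order one. The \emph{microscopic limit} is therefore $n\to\infty$ with $\nu$ and $t$ fixed. Here $\nu$ is the index, and $t$ is proportional to the volume times the squared lattice spacing.

At $t=0$ one has the chiral ensembles, whose eigenvalues are purely imaginary. For $t>0$ the spectrum consists of conjugate pairs and of at least $\nu$ real eigenvalues. The number of \emph{additional real modes}, beyond these $\nu$, is used to measure lattice artefacts. The classes $\beta=2,1,4$ describe fundamental quarks with at least three colours, fundamental quarks with two colours, and adjoint quarks, respectively \cite{V,KVZpos}. The matrices \eqref{model} are also basic examples of pseudo-Hermitian random matrices, whose real eigenvalues were studied numerically in \cite{Xiao}.

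Let us recall what is known. For $\beta=2$, the Hermitian operator $H+m\gamma$ was treated in \cite{DSV,ADSV,AN}. Kieburg, Verbaarschot and Zafeiropoulos \cite{KVZ12,KVZ13} found the joint eigenvalue density of $D$. From it they obtained the microscopic densities of the real and complex eigenvalues and the mean number of additional real modes. The higher correlation functions are Pfaffians \cite{K}. This solution rests on group integrals of Itzykson--Zuber type, which have no comparable evaluation for $\beta=1,4$.

The models with $\beta=1,4$ and their chiral Lagrangians were introduced in \cite{KVZpos}. For $\beta=1$, the paper \cite{KVZ15} computed the density of the Hermitian operator and the distribution of chirality over the real modes. It left open whether the densities of the real and complex eigenvalues of $D$ can be found analytically. For the real density and the number of additional real modes it gave bounds and Monte Carlo data. We know of no later solution, and of no formula for these quantities at $\beta=4$.

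In this article we solve these problems in both classes and obtain the higher correlation functions as well. We do not use the joint density. Instead we count invariant subspaces of $D$ by the Kac--Rice formula, an approach that goes back to Edelman, Kostlan and Shub \cite{EKS} for the real Ginibre ensemble; see also \cite{Fy}. The Jacobian is averaged by a duality of Br\'ezin--Hikami type \cite{BH}. For $\beta=1$ the Jacobian carries an absolute value. We remove it by counting with signs and then recover the true counts combinatorially, an idea used by Tribe and Zaboronski \cite{TZ} for real Ginibre matrices.

\section{Main results}

From now on $\beta\in\{1,4\}$. For Hermitian quaternion matrices, $\det$ is the Moore determinant and $\Tr$ is the real trace. We extend both polynomially to the complexification, which is the space of complex self-dual matrices. Thus $\Tr$ is half of the ordinary trace, and $\det^2$ is the ordinary determinant, which we denote by $\Det$.

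The eigenvalues of $D$ are the $N$ zeros of $\det(D-z):=\det\gamma\,\det(H-z\gamma)$, so Kramers pairs are counted once. The same convention applies to any product of two Hermitian matrices. The discriminant is a non-zero polynomial in $H$, so the eigenvalues are almost surely distinct.

The letter $I$ always denotes a subset of $\spec D$ that is invariant under complex conjugation. Its sign is
\[
\varepsilon(I):=\sgn\Big(\prod_{z\in I}\ \prod_{z'\in\spec D\setminus I}(z'-z)\Big)^{\beta}.
\]
It equals $1$ if $\beta=4$, and also if $I$ has no real point.

We now define the limit. Fix $k\ge1$ and put $\ell=\beta k$. For $\theta\in\R^k$ let
\[
r_i=e^{\theta_i},\quad s_i=\sinh\theta_i,\quad \chi_i=\tanh\theta_i,\quad
\sigma_{ij}=\theta_i+\theta_j,\quad q_{ij}=\frac{\sinh(\theta_i-\theta_j)}{\sinh(\theta_i+\theta_j)},
\]
and write $r,s$ for the corresponding diagonal matrices. Let $A_0,B_0$ be independent Hermitian $k\times k$ matrices over $\F$ with density $g_t(A_0)\propto e^{-\beta\Tr A_0^2/(4t)}$. Set
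\begin{equation}\label{XhZ}
X_{ij}=\frac{e^{\sigma_{ij}/2}(A_0)_{ij}-e^{-\sigma_{ij}/2}(B_0)_{ij}}{\sinh\sigma_{ij}},\qquad
h_{ij}=\frac{(A_0+B_0)_{ij}}{2\cosh(\sigma_{ij}/2)},\qquad Z=Xs.
\end{equation}
Let $\bz$ be the $\ell\times\ell$ diagonal matrix in which each of the $k$ eigenvalues of $Z$ occurs $\beta$ times. Let $U$ be an $\ell\times\ell$ matrix from the circular symplectic ensemble if $\beta=1$, and from the circular orthogonal ensemble if $\beta=4$. Define
\begin{multline}\label{Phi}
\Phi=\det(-2s)^{\ell}\ \E_U\Big[(\det U)^\nu\,
e^{-\Tr\bz(U+U^{-1})-\frac t2\Tr(U^2+U^{-2})}\\
\times\det\Big(\tfrac12(s^{-1}\otimes\bz-X\otimes1)+h\otimes1+t\,(r^{-1}\otimes U-r\otimes U^{-1})\Big)\Big].
\end{multline}
The last determinant is that of a complexified Hermitian quaternion matrix of size $k\ell$. Finally, let
\[
w(\theta)=\frac{|2\sinh\theta|^{1-\beta}}{\cosh\theta}\,e^{\beta\nu\theta-\beta t\cosh2\theta},\qquad
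C_k=\frac{(\beta/2)^{\beta k^2}\,\Gamma(\beta/2)^k}{k!\,\prod_{j=1}^{2k}\Gamma(\beta j/2)}.
\]

\begin{Theorem}\label{main}
Let $f$ be a bounded measurable function on the $k$-point subsets of $\C$. Assume that, for some $R$, it vanishes unless all points satisfy $|\operatorname{Im}z|\le R$. If $\beta=4$, assume also that it vanishes unless the points have mutual distances at least $1/R$. Then
\begin{equation}\label{master}
\lim_{n\to\infty}\E\sum_{|I|=k}\varepsilon(I)f(I)
=C_k\int_{\R^k}\E\big[f(\spec Z)\,\Phi\big]\prod_{i<j}|q_{ij}|^\beta\prod_{i=1}^kw(\theta_i)\dd\theta .
\end{equation}
The right-hand side converges absolutely. For fixed $R$, the limit is uniform over $|f|\le1$.
\end{Theorem}

For $\beta=4$ the theorem gives all correlation functions at distinct points. The case $k=2$ contains the complex density $\rho_\C$, and the case $k=1$ gives the real density $\rho_\R$. To write out the latter, put
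\begin{gather*}
J_\beta=\exp\Big(\beta\nu\theta-\beta t\cosh2\theta-\frac{\beta}{4t}\big[(x+he^{-\theta})^2+(x-he^{\theta})^2\big]\Big),\\
\Lambda(\varphi)=\big(h+2t\sinh(\ii\varphi-\theta)\big)\,e^{\ii\nu\varphi-2x\cos\varphi-t\cos2\varphi}.
\end{gather*}
Below, the angles $\varphi,\varphi_j$ range over $[-\pi,\pi]$.

\begin{Corollary}\label{cor4}
For $\beta=4$, the limiting density of the real eigenvalues is
\[
\rho_\R(x)=\frac1{48\pi^3t}\int_{\R^2}|\sinh\theta|\,J_4\int\prod_{1\le j<l\le4}|e^{\ii\varphi_j}-e^{\ii\varphi_l}|\prod_{j=1}^4\Lambda(\varphi_j)\dd\varphi\dd\theta\dd h .
\]
\end{Corollary}

For $\beta=1$, both densities are governed by the case $k=2$. Write
\[
Z=\begin{pmatrix}a_1&ys_2\\ys_1&a_2\end{pmatrix},\qquad a_{1,2}=x\pm d,\qquad \delta^2=d^2+s_1s_2y^2,
\]
so that $\spec Z=\{x\pm\delta\}$. For $u\in[-1,1]$ let $b_{1,2}=x\pm\delta u$, and put
\begin{gather*}
\kappa_{ij}=h_{ii}+2t\sinh(\ii\varphi_j-\theta_i),\qquad \pi_i=\kappa_{i1}\kappa_{i2},\qquad p=4h_{12}(h_{12}-y),\\
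\tau_0=\sum_j\kappa_{1j}\kappa_{2j},\qquad \tau_1=\sum_j\kappa_{1j}(b_j-a_2),\qquad \tau_2=\sum_j\kappa_{2j}(b_j-a_1).
\end{gather*}
We will see that \eqref{Phi} becomes
\begin{equation}\label{Phi2}
\Phi=\frac{s_1s_2}{32\pi^2}\int_{-1}^1\int P\,(1-u^2)\,|e^{\ii\varphi_1}-e^{\ii\varphi_2}|^4\prod_{j=1}^2e^{\ii\nu\varphi_j-2b_j\cos\varphi_j-t\cos2\varphi_j}\dd\varphi\dd u,
\end{equation}
where
\begin{equation}\label{P}
\begin{split}
P={}&4(\tau_1-2s_1\pi_1)(\tau_2-2s_2\pi_2)-4y^2(s_1^2\pi_1+s_2^2\pi_2+s_1s_2\tau_0)\\
&-2p\,(s_1\tau_1+s_2\tau_2+2s_1s_2\tau_0)+s_1s_2p^2 .
\end{split}
\end{equation}
With $\delta_0$ the Dirac mass, and with $A_0,B_0$ determined by \eqref{XhZ}, define for $\Delta\in\R$
\[
\Psi(x,\Delta)=\frac12\int\delta_0(\Delta-\delta^2)\,\Phi\,g_t(A_0)g_t(B_0)\,|\sinh(\theta_1-\theta_2)|\prod_{i=1}^2e^{\nu\theta_i-t\cosh2\theta_i}\dd\theta\dd h\dd d\dd y .
\]

\begin{Corollary}\label{cor1}
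Let $\beta=1$ and let $f$ be as in Theorem~\ref{main}. Then $\E\sum_{|I|=k}f(I)$ converges to a finite sum of integrals \eqref{master} of orders $k,\dots,2k$. In particular, the limiting densities of the complex and real eigenvalues are
\begin{gather*}
\rho_\C(z)=2|\operatorname{Im}z|\ \Psi\big(\operatorname{Re}z,-(\operatorname{Im}z)^2\big),\\
\rho_\R(x)=\int_\R\frac{|x-x'|}2\,\Psi\Big(\frac{x+x'}2,\frac{(x-x')^2}4\Big)\dd x'
-\frac{\mathbf 1_{\nu\ \mathrm{odd}}}{4\pi^2t}\int \sinh\theta\,J_1\,\Lambda(\varphi)\dd\varphi\dd\theta\dd h .
\end{gather*}
\end{Corollary}

The test functions need not have compact support in the real direction. Hence the mean number of additional real modes converges, as $n\to\infty$, to $\Nadd(t):=\int_\R\rho_\R-\nu$. Our second theorem gives its behaviour for coarse and for fine lattices.

\begin{Theorem}\label{modes}
Let $\beta\in\{1,4\}$ and $\nu\ge0$ be fixed.

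\emph{(i)} As $t\to\infty$, the mass of $\rho_\R$ outside $[-2t,2t]$ stays bounded. For $-1\le\xi_1<\xi_2\le1$,
\[
\int_{2t\xi_1}^{2t\xi_2}\rho_\R(x)\dd x\sim(\xi_2-\xi_1)\sqrt{\frac{8t}{\beta\pi^3}},
\qquad\text{and hence}\qquad \Nadd(t)\sim\sqrt{\frac{32t}{\beta\pi^3}} .
\]

\emph{(ii)} As $t\to0$, we have $\Nadd(t)\sim b_{\beta,\nu}\,t^{\beta(\nu+1)/2}$, where
\[
b_{\beta,\nu}=\frac{4(\beta/2)^{\beta(\nu+1)}\Gamma(\frac\beta2)}{\Gamma(\frac{\beta(\nu+1)}2)\Gamma(\frac{\beta(\nu+2)}2)}
\int_0^1\frac{1-r^2}{1+r^2}\,r^{\beta(\nu+1)-1}\,\E\Big|\det\Big(G-\frac{r^2G_{11}-G'}{1+r^2}\Big)\Big|^\beta\dd r .
\]
Here $G$ is Hermitian of size $\nu+1$ with density $g_1$, and $G'$ is an independent copy of $G_{11}$. In particular, $b_{1,0}=\sqrt{8/\pi}$ and $b_{4,0}=1/2$.
\end{Theorem}

\begin{Remark}
\begin{enumerate}
\item[(i)] Putting $\beta=2$ in Theorem~\ref{modes} gives $4\pi^{-3/2}\sqrt t$ for large $t$, and $b_{2,0}=1$, $b_{2,1}=3/8$. These values agree with the exact formula for $\Nadd$ in \cite{KVZ12}, in whose notation $t=2\widehat a^{\,2}$.
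\item[(ii)] We treat the quenched model with one lattice parameter. Dynamical quarks and the two further low energy constants of \cite{KVZ13} are not considered.
\end{enumerate}
\end{Remark}

\section{Invariant subspaces at finite $n$}

In this section we derive an exact formula for sums over $I$. Call a subspace $L\subset\F^N$ \emph{non-degenerate} if the compression of $\gamma$ to $L$ is invertible. The matrix $D$ is self-adjoint for the form $\gamma$ and has simple spectrum. Its non-degenerate invariant subspaces are therefore exactly the spectral subspaces of the sets $I$. We define $\theta(I)$, up to order, by letting $\tanh\theta_i(I)$ be the eigenvalues of the compression of $\gamma$ to the spectral subspace of $I$.

Let $m=n-k\ge1$. Let $H'$, with blocks $A',B',W'$, and $\gamma'$ be as in \eqref{model}, with block sizes $m+\nu$, $m$ and unchanged variances. Let $g$ be a $(2m+\nu)\times k$ matrix of independent centred Gaussians over $\F$. In column $i$, their mean square is $v_i^+$ in the first $m+\nu$ rows and $v_i^-$ in the others, where
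\[
v_i^\pm=\frac{t\,r_i^{\pm1}}{1+t\,r_i^{\pm2}/n}.
\]
Take $H',g,A_0,B_0$ independent, and put
\[
\Pi(z)=\det(-2s)\det\gamma'\,\det\begin{pmatrix}h+\frac12(zs^{-1}-X)&g^*\\g&H'-z\gamma'\end{pmatrix}.
\]
Let $W_0$ be the solution of
\begin{equation}\label{W0}
A_0r+W_0+rW_0^*r+rB_0=0 .
\end{equation}
We also set
\begin{gather*}
w_n(\theta)=\frac{|2\sinh\theta|^{1-\beta}}{\cosh\theta}\,e^{\beta\nu\theta}\Big(1+\frac{te^{2\theta}}n\Big)^{-\beta(m+\nu)/2}\Big(1+\frac{te^{-2\theta}}n\Big)^{-\beta m/2},\\
\cN_n=n^{\ell\nu}\Big(\frac{2n}\beta\Big)^{\ell m}\prod_{j=1}^{2k}\frac{\Gamma(\frac{\beta(m+j)}2)}{\Gamma(\frac{\beta j}2)},\qquad
C_{n,k}=C_k\Big(\frac{\beta n}2\Big)^{\ell(\nu-k)/2}\prod_{j=1}^k\frac{\Gamma(\frac{\beta(n+j)}2)}{\Gamma(\frac{\beta(m+\nu+j)}2)} .
\end{gather*}
Note that $w_n\to w$ and $C_{n,k}\to C_k$.

\begin{Proposition}\label{finite}
For measurable $f\ge0$ that is symmetric in $\theta$,
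\begin{multline*}
\E\sum_{|I|=k}f(\theta(I),I)=\frac{C_{n,k}}{\cN_n}\int_{\R^k}
\E\Big[f(\theta,\spec Z)\,e^{-\frac\beta{2n}\Tr W_0W_0^*}\Big|\prod_{z\in\spec Z}\Pi(z)\Big|^\beta\Big]\\
\times\prod_{i<j}|q_{ij}|^\beta\prod_iw_n(\theta_i)\dd\theta .
\end{multline*}
For bounded $f$, inserting $\varepsilon(I)$ on the left removes the absolute value around $\prod\Pi(z)$.
\end{Proposition}

\begin{proof}
Invariant subspaces are the zeros of the section $S(L)=P_{L^\perp}D|_L\in\operatorname{Hom}(L,L^\perp)$ over the Grassmannian, which we equip with the Hilbert--Schmidt metric. If $L$ is non-degenerate, then $\F^N=L\oplus\gamma L^\perp$, so the linear map $H\mapsto S(L)$ is onto.

At a zero, the derivative of $S$ is $\xi\mapsto D_q\xi-\xi D|_L$, where $D_q$ is the operator induced on $\F^N/L$. Its real determinant has modulus $|\mathrm{Res}|^\beta$, where $\mathrm{Res}=\prod_{z\in\spec D|_L}\det(D_q-z)$. Moreover, $\varepsilon(I)=\sgn\mathrm{Res}^\beta$. The Kac--Rice formula \cite[Chapter 6]{AW}, which here is the coarea formula on the vector bundle $\{(H,L):S(L)=0\}$ over the non-degenerate $L$, gives
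\begin{equation}\label{KR}
\E\sum_{|I|=k}f=\int p_{S(L)}(0)\,\E\big[f\,|\mathrm{Res}|^\beta\ \big|\ S(L)=0\big]\dd L .
\end{equation}
Here $p_{S(L)}$ is the density of $S(L)$.

\emph{The measure.} Let $e_i$ and $f_i$ be the basis vectors of the two blocks. By invariance under block diagonal unitaries, we may assume that $L$ is spanned by the vectors $c_{+,i}e_i+c_{-,i}f_i$, $i\le k$, where $c_{\pm,i}^2=(1\pm\chi_i)/2$. Thus $c_+c_-^{-1}=r$. The numbers $x_i=c_{+,i}^2$ follow the Jacobi ensemble \cite[Chapter 3]{F}. Including the volume of the Grassmannian, the image of $\mathrm dL$ is
\begin{equation}\label{vol}
\frac{\pi^{\ell(N-k)/2}\,\Gamma(\frac\beta2)^k}{k!\prod_{j=1}^k\Gamma(\frac{\beta(m+j)}2)\Gamma(\frac{\beta(m+\nu+j)}2)}
\prod_{i<j}|x_i-x_j|^\beta\prod_ix_i^{\frac{\beta(m+\nu+1)}2-1}(1-x_i)^{\frac{\beta(m+1)}2-1}\dd x_i .
\end{equation}

\emph{The conditioning.} Split off the first $k$ coordinates of each block:
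\[
A=\begin{pmatrix}A_0&a^*\\a&A'\end{pmatrix},\qquad B=\begin{pmatrix}B_0&b^*\\b&B'\end{pmatrix},\qquad W=\begin{pmatrix}W_0&W_2^*\\W_1&W'\end{pmatrix}.
\]
Up to signs, the components of $S(L)$ in orthonormal bases are the independent matrices
\[
ac_++W_1c_-,\qquad W_2c_++bc_-,\qquad c_-A_0c_++c_-W_0c_-+c_+W_0^*c_++c_+B_0c_- .
\]
The first two vanish when $W_1=-ar$ and $W_2=-br^{-1}$. Given this, the entries in column $i$ of $a$ and $b$ have mean squares $v_i^+/r_i$ and $v_i^-r_i$.

The third vanishes when \eqref{W0} holds. The map $W_0\mapsto c_-W_0c_-+c_+W_0^*c_+$ has Jacobian $\prod_i|\chi_i|^{\beta-1}\prod_{i<j}|(\chi_i+\chi_j)/2|^\beta$. Hence in \eqref{KR} we may leave $A_0,B_0$ unconditioned, provided that we replace $p_{S(L)}(0)$ by the factor
\begin{equation}\label{dens}
\Big(\frac\beta{2\pi n}\Big)^{\ell(N-k)/2}e^{-\frac\beta{2n}\Tr W_0W_0^*}\,
\frac{\prod_i(c_{-,i}^2+\frac tnc_{+,i}^2)^{-\beta(m+\nu)/2}(c_{+,i}^2+\frac tnc_{-,i}^2)^{-\beta m/2}}{\prod_i|\chi_i|^{\beta-1}\prod_{i<j}|(\chi_i+\chi_j)/2|^\beta}
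\end{equation}
inside the expectation. We have
\[
\frac{2(x_i-x_j)}{\chi_i+\chi_j}=q_{ij},\qquad (x_i(1-x_i))^{\beta/2-1}\dd x_i=2(2\cosh\theta_i)^{-\beta}\dd\theta_i.
\]
The product of \eqref{vol} and \eqref{dens} is therefore the weight in the proposition.

\emph{The two operators.} The subspace $L$ is the graph of $r^{-1}$, so $D|_L$ is similar to $A_0+W_0r^{-1}$. In the quotient we have $f_i=-r_ie_i$ for $i\le k$. Hence, with $g_0=\binom a{-br^{-1}}$,
\[
D_q=\begin{pmatrix}A_0+rW_0^*&(1-r^2)g_0^*\\\gamma'g_0&\gamma'H'\end{pmatrix}.
\]
Equation \eqref{W0} and its adjoint give
\[
(1-r_i^2r_j^2)(W_0)_{ij}=-r_j(1-r_i^2)(A_0)_{ij}-r_i(1-r_j^2)(B_0)_{ij}.
\]
It follows that
\[
r^{-1/2}(A_0+W_0r^{-1})r^{1/2}=Xs,\qquad r^{-1/2}(A_0+rW_0^*)r^{1/2}=s(X-2h).
\]
Thus $D|_L$ is similar to $Z$. Taking $g=g_0r^{1/2}$, we obtain $\det(D_q-z)=\Pi(z)$.
\end{proof}

\section{The microscopic limit}

We first turn the average of the determinants in Proposition~\ref{finite} into an integral of fixed dimension. We then prove Theorem~\ref{main} and its corollaries.

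\subsection{A duality formula}

Let $\F'=\HH$ if $\F=\R$, and $\F'=\R$ if $\F=\HH$. A \emph{standard matrix} is a Hermitian $\ell\times\ell$ matrix $G$ over $\F'$ with density proportional to $e^{-\Tr G^2/2}$. We say that complex linear combinations $S_i=\sum_\alpha c_{i\alpha}G_\alpha$ of independent standard matrices have covariance $\sum_\alpha c_{i\alpha}c_{j\alpha}$.

The following lemma is the duality of \cite{BH} with a variance profile. In it $\ell$ is arbitrary, and $E_{ii}$ denotes a matrix unit.

\begin{Lemma}\label{dual}
Let $\Xi$ be a Hermitian matrix over $\F$ with independent, centred, isotropic Gaussian entries. Suppose that $\E|\Xi_{ij}|^2=v_{ij}$ for $i\ne j$ and $\E\Xi_{ii}^2=2v_{ii}/\beta$. Let the $S_i$ have covariance $-v_{ij}$. Then, for complexified Hermitian matrices $M_1,\dots,M_\ell$ over $\F$,
\[
\E\prod_{a=1}^\ell\det(M_a+\Xi)=\E\det\Big(\sum_aM_a\otimes E_{aa}+\sum_iE_{ii}\otimes S_i\Big).
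\]
\end{Lemma}

\begin{proof}
Take a pair $\psi_{ia}$ of Grassmann variables for each $(i,a)$, and let $\omega$ be the standard symplectic matrix on each pair. For a complexified Hermitian quaternion matrix $T$, $\det T$ is the Berezin integral of $\exp(\frac12\psi^{\mathsf T}\omega T\psi)$. It therefore suffices to show that the Gaussian element $\frac12\psi^{\mathsf T}\omega T\psi$ has the same second moment for $T=\Xi\otimes1$ as for $T=\sum E_{ii}\otimes S_i$.

A real, respectively quaternion, Gaussian ensemble with off-diagonal mean square $v$ satisfies
\[
\E\,G_{pq}G_{p'q'}=v(\delta_{pp'}\delta_{qq'}+\delta_{pq'}\delta_{qp'}),\qquad
\E\,(\omega G)_{pq}(\omega G)_{p'q'}=\tfrac v2(\omega_{pp'}\omega_{qq'}-\omega_{pq'}\omega_{qp'}).
\]
Standard matrices have $v=2/\beta$. Write $\langle ia,jb\rangle=\psi_{ia}^{\mathsf T}\omega\psi_{jb}$. Then both second moments equal
\[
\tfrac12\sum_{i,j}v_{ij}\Big(\sum_a\langle ia,ja\rangle\Big)^2\quad(\beta=1),\qquad
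-\tfrac14\sum_{i,j}v_{ij}\sum_{a,b}\langle ia,ib\rangle\langle ja,jb\rangle\quad(\beta=4).\qedhere
\]
\end{proof}

Return to $\ell=\beta k$. Let $Q=\sqrt{n/2}\,(G_1+\ii G_2)$ and $Q^*=\sqrt{n/2}\,(G_1-\ii G_2)$, with $G_1,G_2$ independent and standard. Apply the lemma to $H'$ at $t=0$, with $S_i=Q$ on the first block and $S_i=-Q^*$ on the second. This gives
\begin{equation}\label{chiral}
(-z)^{\ell\nu}\,\E\det(W'^*W'+z^2)^\ell=\E\big[\det(Q-z)^{m+\nu}\det(Q^*-z)^m\big].
\end{equation}
By Gram--Schmidt, $\det(W'^*W')$ is a product of independent scaled chi-squared variables, so that
\begin{equation}\label{moment}
\E\det(W'^*W')^\ell=\Big(\frac{2n}\beta\Big)^{\ell m}\prod_{j=\nu+1}^{m+\nu}\frac{\Gamma(\frac{\beta j}2+\ell)}{\Gamma(\frac{\beta j}2)} .
\end{equation}
These two formulas, taken at index zero and $z=0$, show that $\cN_n=n^{\ell\nu}\,\E|\det Q|^{2m}$.

\begin{Lemma}\label{laplace}
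Let $M_\pm$ be complexified Hermitian matrices over $\F'$, and put
\[
V_n=\cN_n^{-1}\det(Q+M_+)^{m+\nu}\det(Q^*+M_-)^m.
\]
For every polynomial $F$,
\[
\E\big[V_nF(Q/n,Q^*/n)\big]\to\E_U\big[(\det U)^\nu e^{\Tr(M_+U^{-1}+M_-U)}F(U,U^{-1})\big].
\]
For every $j$ we have $\E\big[|V_n|(1+\|Q\|/n)^j\big]\le Ce^{C(\|M_+\|+\|M_-\|)}$, with $C$ independent of $n$ and $M_\pm$.
\end{Lemma}

\begin{proof}
The singular values $\lambda_1,\dots,\lambda_\ell$ of $Q/n$ have density proportional to
\[
\prod_{i<j}|\lambda_i^2-\lambda_j^2|^{4/\beta}\prod_i\lambda_ie^{-n\lambda_i^2}.
\]
Put $c=\max\|M_\pm\|$. By Weyl's inequalities for singular values,
\[
|V_n|\le\frac{\prod_i(\lambda_i+c/n)^{2m+\nu}}{\E\prod_i\lambda_i^{2m}}\le e^{Cc}\,\frac{\prod_i\max(\lambda_i,\frac12)^{2m+\nu}}{\E\prod_i\lambda_i^{2m}} .
\]
The function $\max(\lambda,\frac12)^2e^{-\lambda^2}$ has its unique global maximum at $\lambda=1$. Laplace's method gives the stated bound. It also shows that the contribution from outside any neighbourhood of $\lambda=(1,\dots,1)$ is exponentially small.

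Under the law weighted by $|\det Q|^{2m}$, the matrix $Q/n$ therefore becomes unitary. This law is invariant under unitary congruence, so $Q/n$ converges in distribution to $U$. Finally, near the unitary matrices, $\det(Q+M)/\det Q=1+\Tr(MQ^{-1})+O(n^{-2})$.
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\Phi_n=\cN_n^{-1}\E[\prod_{z\in\spec Z}\Pi(z)^\beta\mid A_0,B_0]$. Take independent standard matrices $G_\pm$ and an independent copy $Q'$ of $Q$. For the two blocks of $H'$ and for the first $k$ indices, we use
\[
S_+=Q+\ii\sqrt t\,G_+,\qquad S_-=-Q^*+\ii\sqrt t\,G_-,\qquad
S_i=\frac{v_i^-(Q+Q')-v_i^+(Q^*-Q'^*)}n .
\]
The covariances of the pairs $(S_\pm,S_\pm)$, $(S_+,S_-)$, $(S_i,S_\pm)$ and $(S_i,S_j)$ are $-t$, $-n$, $-v_i^\pm$ and $0$. Lemma~\ref{dual} thus gives $\Phi_n=\E[V_nP_n]$, where $M_\pm=\pm\ii\sqrt t\,G_\pm-\bz$ and
\[
P_n=\det(-2s)^\ell\det\big(\tfrac12(s^{-1}\otimes\bz-X\otimes1)+K_n\big),\qquad K_n=h\otimes1+\sum_{i\le k}E_{ii}\otimes S_i .
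\]
We have $Q'/n\to0$ in all moments and $v_i^\pm\to tr_i^{\pm1}$. Lemma~\ref{laplace}, followed by integration over $G_\pm$, yields $\Phi_n\to\Phi$. It remains to dominate the integrand in Proposition~\ref{finite}. Constants may now depend on $t,\nu,k,R$.

\emph{The factors $q_{ij}$.} By \eqref{XhZ},
\begin{equation}\label{YO}
(\cosh\theta)^{1/2}Z(\cosh\theta)^{-1/2}=Y-\Omega,\qquad Y=c_+A_0c_+-c_-B_0c_-,\qquad \Omega_{ij}=q_{ij}Y_{ij}.
\end{equation}
Here $Y$ is Hermitian and $\Omega$ is anti-Hermitian, so $\Tr Z^2=\|Y\|_{\rm HS}^2-\|\Omega\|_{\rm HS}^2$. Let $\mathcal A$ be the event that $\spec Z$ satisfies the support conditions of the theorem. Put $T=1+\|A_0\|_{\rm HS}+\|B_0\|_{\rm HS}$. On $\mathcal A$ we have $\Tr Z^2\ge-kR^2$, and hence
\begin{equation}\label{onA}
\|\bz\|\le CT,\qquad\|Z\|\le Ce^{C|\theta|}T,\qquad |Y_{ij}|\le CT/|q_{ij}|\quad(i<j).
\end{equation}
The $Y_{ij}$ with $i<j$ are independent Gaussians of mean square $t(1+\chi_i\chi_j)/2$. Their joint density is therefore at most $Ce^{C|\theta|}$, and this remains true if $t$ is doubled. On $\{j\le T<j+1\}$, the density of $(A_0,B_0)$ is at most $Ce^{-cj^2}$ times the density with $t$ doubled. Summing over $j$, we find for every $C_0$ that
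\begin{equation}\label{qbound}
\prod_{i<j}|q_{ij}|^\beta\ \E\big[\mathbf 1_{\mathcal A}\,e^{C_0T}\big]\le Ce^{C|\theta|}.
\end{equation}

\emph{The factors $|s_i|^{1-\beta}$.} We have $P_n^2=\Det\mathcal T$, where
\[
\mathcal T=Z^*\otimes1-1\otimes\bz-2(s\otimes1)K_n.
\]
We claim that on $\mathcal A$,
\begin{equation}\label{Pbound}
|P_n|\le C|\det s|^{\beta-1}\big(1+\|Z\|+\|s\|+\|K_n\|\big)^C .
\end{equation}
For $\beta=1$ this is Hadamard's inequality.

For $\beta=4$, regard $Z$ as a complex matrix, with $k$ two-dimensional eigenspaces. In each of them choose an orthonormal pair whose image under $s$ is also orthogonal. Call the resulting vectors $\xi_1,\dots,\xi_{2k}$. Since $sZ=Z^*s$, the vectors $s\xi_j$ are eigenvectors of $Z^*$.

The eigenvalues are $1/R$-separated, so the spectral projections of $Z$ and $Z^*$ have norm at most $C(1+\|Z\|)^k$. Hence both bases $(\xi_j)$ and $(s\xi_j/|s\xi_j|)$ have determinant of modulus at least $c(1+\|Z\|)^{-C}$. In particular,
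\[
\prod_j|s\xi_j|\le C(1+\|Z\|)^C|\det s|^2.
\]
For each $j$ there are four indices $a$ for which $\xi_j^*\otimes e_a^*$ annihilates $Z^*\otimes1-1\otimes\bz$. For these indices, the row $(\xi_j^*\otimes e_a^*)\mathcal T$ has norm at most $2|s\xi_j|\|K_n\|$. Hadamard's inequality now bounds $|\Det\mathcal T|$ by $|\det s|^8$ times a polynomial in the norms. This proves \eqref{Pbound}.

\emph{Conclusion.} By \eqref{onA}, \eqref{Pbound} and Lemma~\ref{laplace}, on $\mathcal A$ we have
\[
|\Phi_n|\le C|\det s|^{\beta-1}e^{C|\theta|+CT}.
\]
For $x\ge0$, the quantity $(1+x/n)^{-n}$ decreases with $n$. So for any $C_0$, we have $|\sinh\theta|^{\beta-1}w_n(\theta)\le Ce^{-C_0|\theta|}$ for all large $n$. Together with \eqref{qbound}, this gives an integrable majorant that does not depend on $f$, and the theorem follows by dominated convergence.
\end{proof}

\subsection{Densities and removal of the signs}

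\begin{proof}[Proof of Corollaries~\ref{cor4} and~\ref{cor1}]
Entrywise, \eqref{XhZ} is equivalent to
\begin{equation}\label{inv}
A_0=X\sinh\tfrac\sigma2+he^{-\sigma/2},\qquad B_0=-X\sinh\tfrac\sigma2+he^{\sigma/2}.
\end{equation}
The Jacobian is $|\sinh\sigma_{ij}|$ for each real component. For $k=1$ we have $x=Z=X\sinh\theta$, and \eqref{master} has the density
\begin{equation}\label{k1}
\frac{\beta C_1}{2\pi t}\int_{\R^2}|2\sinh\theta|^{1-\beta}(-2\sinh\theta)^\beta\,J_\beta\ \E_U\prod_{j=1}^\beta\Lambda(\varphi_j)\dd\theta\dd h,
\end{equation}
where $e^{\ii\varphi_j}$ are the eigenvalues of $U$. For $\beta=4$ we have $C_1=8/3$, and the normalising constant of the eigenvalue density of $U$ is $512\pi^2$. This proves Corollary~\ref{cor4}.

Now let $\beta=1$. Let $x_1<\dots<x_j$ be the real points of $I$, put $x_0=-\infty$, and let $y_1<y_2<\cdots$ be the other real eigenvalues. Define
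\[
\epsilon_i=(-1)^{\#\{a:\,y_a<x_i\}},\qquad O_i=\sum_{x_{i-1}<y_a<x_i}(-1)^{a-1}.
\]
Then $\varepsilon(I)=\epsilon_1\cdots\epsilon_j$, $\epsilon_0=1$ and $\epsilon_i=\epsilon_{i-1}-2O_i$. Any function of $\epsilon_1,\dots,\epsilon_j$ is affine in $\epsilon_j$. By induction on $j$, it is a multilinear polynomial in the $O_i$. Hence, with constants $c_T$ that do not depend on the configuration,
\[
1=\varepsilon(I)^2=\varepsilon(I)\sum_{T\subset\{1,\dots,j\}}c_T\prod_{i\in T}O_i.
\]
Expand the product. The term that selects the points $I'=\{y_{a_i}\}_{i\in T}$ equals $\pm c_T\,\varepsilon(I\cup I')$, where the sign depends only on $T$ and $j$. Thus $\sum_If(I)$ is a signed sum over sets of sizes $k,\dots,2k$. The new test functions are bounded and supported in the same strip, so Theorem~\ref{main} applies to them.

For the densities we use a symmetric form of this identity. If $x_1<\dots<x_M$ are all the real eigenvalues, then $M\equiv\nu\pmod2$, and
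\[
\sum_if(x_i)=\sum_{i<j}(-1)^{j-i-1}\big(f(x_i)+f(x_j)\big)+\mathbf 1_{\nu\ \mathrm{odd}}\sum_i(-1)^{i-1}f(x_i).
\]
The signs are $\varepsilon(\{x_i,x_j\})$ and $\varepsilon(\{x_i\})$. The last sum is governed by \eqref{k1}, with $C_1=1/2$. By \eqref{inv} and $C_2=1/16$, the function $\Psi$ is the density of \eqref{master} for $k=2$ in the variables $(x,\delta^2)$. Changing variables to $x\pm\delta$ gives the formulas for $\rho_\C$ and $\rho_\R$.

It remains to check \eqref{Phi2}. The last matrix in \eqref{Phi} has diagonal blocks $M_i=K_i+(\bz-a_i)/(2s_i)$, where $K_i=h_{ii}+t(r_i^{-1}U-r_iU^{-1})$. Its off-diagonal blocks equal the scalar $o=h_{12}-y/2$. By the Schur complement formula, its determinant is
\[
\det M_1\det M_2-o^2\Tr M_1M_2+o^4.
\]
We have $4o^2=y^2+p$ and $\det(\bz-a_i)=-s_1s_2y^2$, and the adjugate of $\bz-a_1$ is $-(\bz-a_2)$. Multiplying the determinant by $16s_1^2s_2^2$ and expanding, we get $s_1s_2P$, with
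\[
\pi_i=\det K_i,\qquad\tau_0=\Tr K_1K_2,\qquad\tau_1=\Tr K_1(\bz-a_2),\qquad\tau_2=\Tr K_2(\bz-a_1).
\]
The eigenvalues of $U$ have density $|e^{\ii\varphi_1}-e^{\ii\varphi_2}|^4/(24\pi^2)$. In an eigenbasis of $U$, the diagonal entries of $\bz$ are $x\pm\delta u$. Here $(1+u)/2$ is the squared modulus of one coordinate of a uniform unit vector in $\HH^2$, so $u$ has density $\frac34(1-u^2)$. This gives \eqref{Phi2}.
\end{proof}

\section{Additional real modes}

This section proves Theorem~\ref{modes}. For large $t$ we analyse the limit \eqref{master}. For small $t$ we return to Proposition~\ref{finite}.

\subsection{Large lattice spacing}

\begin{proof}[Proof of Theorem~\ref{modes}(i)]
Take $k=1$ if $\beta=4$, and $k=2$ if $\beta=1$. For an interval $\mathcal J$, let $M(\mathcal J)$ be the value of \eqref{master} at $f=\mathbf 1\{I\subset\mathcal J\}$. For $\beta=4$ we have $\int_{\mathcal J}\rho_\R=M(\mathcal J)$. For $\beta=1$, the identity $\sum_{1\le i<j\le l}(-1)^{j-i-1}=\lfloor l/2\rfloor$ gives
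\begin{equation}\label{parity}
0\le\int_{\mathcal J}\rho_\R-2M(\mathcal J)\le1 .
\end{equation}

Fix $K>0$ and let $t\ge1$. We consider the intervals $\mathcal J=[2t\xi,2t\xi+K\sqrt t\,]$ with $|\xi|\le1$, and the half-lines $\mathcal J=\pm[2t,\infty)$, for which we set $\xi=\pm1$. We prove two statements.
\begin{enumerate}
\item[(a)] $M(\mathcal J)\le C_K$, uniformly in $t$ and $\xi$.
\item[(b)] As $t\to\infty$, $M(\mathcal J)\to M_K$, locally uniformly in $\xi\in(-1,1)$. The limit does not depend on $\xi$, and $M_K/K\to(2\pi^3)^{-1/2}$ as $K\to\infty$.
\end{enumerate}
These imply part (i). The half-lines carry bounded mass by (a). Cut $[2t\xi_1,2t\xi_2]$ into $2(\xi_2-\xi_1)\sqrt t/K+O(1)$ intervals of length $K\sqrt t$, and let first $t\to\infty$ and then $K\to\infty$. For $\beta=1$, the errors from \eqref{parity} add up to $O(1+\sqrt t/K)$.

\emph{Proof of \textup{(a)}.} We integrate over the matrix $Y$ from \eqref{YO}, whose diagonal entries are $a_i=Z_{ii}$, and over $h$ given $Y$. By \eqref{XhZ}, the conditional mean of $h_{ij}$ is at most $C|\theta|e^{C|\theta|}|Y_{ij}|$ in modulus, and its conditional variance is at most $Ct$. For $k=2$ we write $\Omega$ for $\Omega_{12}$ and use
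\[
|q_{12}|\dd Y_{12}=\mathrm d\Omega,\qquad \delta^2=d^2+Y_{12}^2-\Omega^2\ge0 .
\]
For $k=1$ we put $b_j=a_1$ and $Y_{12}=\Omega=0$. In both cases $b_j\in\mathcal J$ and $\sum_jb_j=\beta\sum_ia_i$.

Apart from the factors involving $\nu$, the exponential part of the integrand is $e^{-\mathcal E}$, where
\[
\mathcal E=\beta t\sum_i\cosh2\theta_i+\beta\sum_{i,j}\frac{Y_{ij}^2}{2t(1+\chi_i\chi_j)}+\sum_{j=1}^\ell(2b_j\cos\varphi_j+t\cos2\varphi_j).
\]
Put $\eta_j=\sqrt t\,(\cos\varphi_j+\xi)$ and $\tilde b_j=(b_j-2t\xi)/\sqrt t$. Completing squares gives the identity
\begin{equation}\label{expo}
\mathcal E=\beta\sum_i\Big[2t\chi_i^2(s_i^2+1-\xi^2)+\frac{(a_i-2t\xi(1+\chi_i^2))^2}{2t(1+\chi_i^2)}\Big]+\frac{Y_{12}^2}{t(1+\chi_1\chi_2)}+\sum_j(2\eta_j^2+2\tilde b_j\eta_j).
\end{equation}
For the bounded intervals, $2\tilde b_j\eta_j\ge-\eta_j^2-K^2$. For the half-lines, $\tilde b_j\eta_j\ge0$.

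Let $\mu=\max(\sqrt{1-\xi^2},\,t^{-1/4})$ and $\varphi_0=\arccos(-\xi)$. Let $\mathbf v$ be the vector of the scaled variables
\[
\alpha_i=2\mu\sqrt t\,\theta_i,\qquad \psi_j=\mu\sqrt t\,(|\varphi_j|-\varphi_0),\qquad \frac{a_i-2t\xi}{\sqrt t},\qquad\frac{Y_{12}}{\sqrt t},\qquad\frac\Omega{\sqrt t}.
\]
The first term in the bracket in \eqref{expo} is at least $c(\alpha_i^2-1)$, and also at least $2t\chi_i^4$. Furthermore, $\Omega^2\le d^2+Y_{12}^2$. Finally, the inequality
\[
|\cos\varphi-\cos\varphi_0|\ge c\,\big||\varphi|-\varphi_0\big|\,\big(\sin\varphi_0+\big||\varphi|-\varphi_0\big|\big)
\]
gives $|\psi_j|\le C(1+|\eta_j|)$. Hence $\mathcal E\ge c|\mathbf v|^2-C_K$.

Write $\lesssim$ for an inequality up to a factor $Ce^{C|\mathbf v|}$, understood in every conditional moment when $h$ occurs. Put $\epsilon=1/(\mu\sqrt t)$, so that $\epsilon\le\mu\le1$. Then
\[
e^{C|\theta|}\lesssim1,\qquad |s_i|\lesssim\epsilon,\qquad |h_{ij}|\lesssim t\epsilon,\qquad |h_{ii}+2t\sinh(\ii\varphi_j-\theta_i)|\lesssim t\mu .
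\]
We also have $|e^{\ii\varphi_j}-e^{\ii\varphi_l}|\lesssim\mu$, and this improves to $\lesssim\epsilon$ when the two angles have the same sign. The differentials $\mathrm d\theta\dd\varphi$ contribute $\epsilon^{k+\ell}$. The powers of $t$ in the normalisation of the density of $Y$ cancel against the scaling of $a_i$ and $\Omega$.

For $\beta=4$, at least two of the six pairs of angles have equal signs. The total prefactor is therefore $\lesssim\epsilon^5\cdot\epsilon\cdot(t\mu)^4\cdot\mu^4\epsilon^2=1$.

For $\beta=1$, each of $d$, $\delta$ and $ys_i$ is $\lesssim\sqrt t$, and \eqref{P} shows that $|P|\lesssim t(t\mu)^2$. The total prefactor is therefore $\lesssim\epsilon^4\cdot\epsilon^2\cdot t^3\mu^2\cdot\mu^4=1$.

In both cases the scaled integrand is at most $C_Ke^{-c|\mathbf v|^2}$. This proves (a), and it justifies dominated convergence below.

\emph{Proof of \textup{(b)}.} Let $\xi$ tend to a point of $(-1,1)$ as $t\to\infty$, so that $\mu=\sin\varphi_0$. Then $\epsilon/\mu\to0$, and only configurations with equally many positive and negative angles survive. For these,
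\[
\det U\to1,\qquad \eta_j\to-\psi_j,\qquad \frac h{t\mu}\to0,\qquad \frac{\sinh(\ii\varphi_j-\theta_i)}\mu\to\ii\sgn\varphi_j .
\]

For $\beta=4$ there are six sign patterns. After a shift of the $\eta_j$, the limit of \eqref{expo} no longer depends on $a_1$. The integral over $\theta$ gives $\int2|\theta|e^{-8t\mu^2\theta^2}\dd\theta=1/(4t\mu^2)$. Each pair of angles of equal sign gives
\[
\iint|\varphi-\varphi'|\,e^{-2t\mu^2(\varphi^2+\varphi'^2)}\dd\varphi\dd\varphi'=\frac{\sqrt\pi}{2(t\mu^2)^{3/2}}.
\]
Thus
\[
M_K=\frac83\cdot\frac1{4t\mu^2}\cdot\sqrt{\frac2\pi}\,K\cdot\frac{6\,(2\mu)^4(2t\mu)^4}{512\pi^2}\cdot\frac\pi{4(t\mu^2)^3}=\frac K{\sqrt{2\pi^3}} .
\]

For $\beta=1$ we have, to leading order,
\[
\pi_i=4t^2\mu^2,\qquad \tau_0=-8t^2\mu^2,\qquad \tau_1=\tau_2=\pm4\ii t\mu\delta u,\qquad y^2(s_1-s_2)^2=4\Omega^2.
\]
The terms of \eqref{P} that contain $p$ are negligible. Those that are linear in $\tau_1,\tau_2$ cancel between the two sign patterns. From now on we measure $d,\delta,Y_{12},\Omega$ in units of $\sqrt t$. Then $s_1s_2P$ may be replaced by $16t^2\alpha_1\alpha_2(\alpha_1\alpha_2-\delta^2u^2-\Omega^2)$.

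The other factors are $C_2=1/16$, then $\pi^{-3/2}$ from the density of $Y$, $1/(4\mu^2t)$ from $\mathrm d\theta$, and $2\mu^2/(3\pi t)$ from the angles. Write $\E_u$ for the average with density $\frac34(1-u^2)$. Integrating over $x$, we obtain
\[
M_K=\frac1{6\pi^{5/2}}\,\E_u\int_{\delta^2>0}(K-2\delta)_+\,\alpha_1\alpha_2(\alpha_1\alpha_2-\delta^2u^2-\Omega^2)\,e^{-\frac{|\alpha|^2}2-\delta^2(1-u^2)-\Omega^2}\dd\alpha\dd d\dd\Omega,
\]
where $\delta>0$ and $Y_{12}=\Omega(\alpha_1+\alpha_2)/(\alpha_1-\alpha_2)$.

We integrate over $|\alpha|$ and parametrise the direction of $\alpha$, two-to-one, by $Y_{12}$. With $\zeta=(Y_{12}^2-\Omega^2)/(Y_{12}^2+\Omega^2)$, the integral over $\alpha$ becomes
\[
2\int_\R\big(2\zeta^2-\zeta(\delta^2u^2+\Omega^2)\big)\frac{|\Omega|\dd Y_{12}}{\Omega^2+Y_{12}^2}.
\]
Next put $(d,Y_{12})=\sqrt{\delta^2+\Omega^2}\,(\cos\phi,\sin\phi)$, so that $\mathrm dd\dd Y_{12}=\delta\dd\delta\dd\phi$. Let $\varrho^2=\delta^2+2\Omega^2$ and $\lambda=\Omega^2/\varrho^2$. For $j=1,2,3$ respectively,
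\[
\int_0^{2\pi}\frac{|\Omega|^{2j-1}\dd\phi}{(\Omega^2+Y_{12}^2)^j}=\frac{2\pi}\varrho\cdot\Big\{1,\ \ \frac{1+\lambda}2,\ \ \frac{3+2\lambda+3\lambda^2}8\Big\}.
\]
It follows that
\[
M_K=\frac2{3\pi^{3/2}}\,\E_u\int(K-2\delta)_+\big(1-2\lambda+3\lambda^2+\lambda(\delta^2u^2+\Omega^2)\big)e^{-\delta^2(1-u^2)-\Omega^2}\,\frac{\delta\dd\delta\dd\Omega}\varrho .
\]
The integrand is non-negative, so monotone convergence applies to $M_K/K$. Put $v=\sqrt2\,\Omega/\varrho$, so that $\lambda=v^2/2$, and let $\kappa=1-\lambda-(1-2\lambda)u^2$. The exponent is then $-\kappa\varrho^2$. Integration over $\varrho$ gives
\[
\lim_{K\to\infty}\frac{M_K}K=\frac1{\sqrt{2\pi^3}}\int_0^1\!\!\int_0^1(1-u^2)\Big[\frac{1-3\lambda+3\lambda^2}\kappa+\frac\lambda{\kappa^2}\Big]\dd u\dd v .
\]
Here $1-u^2=(\kappa-\lambda)/(1-2\lambda)$, and
\[
F(v):=\int_0^1\frac{\mathrm du}\kappa=\frac{\artanh\sqrt{(1-2\lambda)/(1-\lambda)}}{\sqrt{(1-\lambda)(1-2\lambda)}},\qquad\int_0^1\frac{\mathrm du}{\kappa^2}=\frac{F(v)+1/\lambda}{2(1-\lambda)} .
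\]
The inner integral therefore equals $1-\frac34v^2+\frac{\mathrm d}{\mathrm dv}\big(\frac18v^5F(v)\big)$. Since $F(1)=2$, the double integral equals $1$. This proves (b).
\end{proof}

\subsection{Small lattice spacing}

\begin{proof}[Proof of Theorem~\ref{modes}(ii)]
The form $\gamma$ has signature $(1,1)$ on the spectral subspace of a non-real pair. So the number of additional real modes is twice the number of real eigenvalues with $\theta<0$. We count these by Proposition~\ref{finite} with $k=1$ and $r=e^\theta<1$.

We use the notation of the proof of that proposition and make three changes of variables. First, we replace $B_0=r^2A_0-(1+r^2)x$ by $x=Z$. Second, we combine the factor $(1+tr^2/n)^{-\beta(m+\nu)/2}$ with the conditional law of $a$. The result is the unconditioned law of $a$, weighted by $e^{-\beta r^2|a|^2/(2n)}$. Third, we divide $A$, $B'$ and $x$ by $\sqrt t$, so that $A$ and $B'$ have density $g_1$. The mean number of additional real modes then equals
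\begin{equation}\label{small}
\frac{4C_{n,1}}{\cN_n}\,t^{\beta(\nu+1)/2}\int_0^1(1-r^2)\,r^{\beta(\nu+1)-1}\int_\R\E\Big[\Theta\,g_1\big(r^2A_{11}-(1+r^2)x\big)\,|F(t)|^\beta\Big]\dd x\dd r,
\end{equation}
where now
\begin{gather*}
F(\epsilon)=\det\begin{pmatrix}A-x&\widehat W\\\widehat W^*&\epsilon(B'+x)\end{pmatrix},\qquad\widehat W=\binom{-b^*/r}{W'},\\
\Theta=\Big(1+\frac t{r^2n}\Big)^{-\beta m/2}\exp\Big(-\frac{\beta tr^2}{2n}|(A-x)e_1|^2\Big).
\end{gather*}
The entries of $b$ have mean square at most $t$. For $n\ge4$ we have $\Theta\le C(1+t/r^2)^{-\beta}$. For fixed $r$ and $x$, $\Theta\to1$ in probability when $n\to\infty$ and then $t\to0$. The factor $g_1(\cdot)$ in \eqref{small} is bounded, and its $L^2$ norm is at most $Ce^{-cx^2}$.

For $M>0$ we have $\det M\,\Tr M^{-1}\le\det(M+1)$. Averaging over $b$, and then using \eqref{chiral} and Lemma~\ref{laplace}, we get for $T\ge0$
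\begin{equation}\label{What}
\begin{split}
\E\det(\widehat W^*\widehat W+T^2)^\beta&\le C(1+t/r^2)^\beta\,\E\det(W'^*W'+T^2+1)^\beta\\
&\le C(1+t/r^2)^\beta e^{CT}\cN_n .
\end{split}
\end{equation}

\emph{Replacing $F(t)$ by $F(0)$.} Fix $\widehat W$ and let $|\epsilon|=1$. To compute moments of $F(\epsilon)$, we may take $\widehat W$ diagonal, by invariance of $A$ and $B'$. Up to a phase, the factor $\epsilon$ can be replaced by a factor $\epsilon^{-1/2}$ in both off-diagonal blocks. Apply Lemma~\ref{dual} with $2\beta$ determinants, half of them at $\epsilon$ and half at $\bar\epsilon$, and with $S_\pm=\ii G_\pm$. The dual determinant factorises over the singular values of $\widehat W$, and we get
\[
\E_{A,B'}|F(\epsilon)|^{2\beta}\le\E_{G_\pm}\big[T^{2\beta(\nu+1)}\det(\widehat W^*\widehat W+T^2)^{2\beta}\big],\qquad T=|x|+\max\|G_\pm\| .
\]
We split according to the integer part of $\max\|G_\pm\|$. For $t\le1/2$, Cauchy's formula on the unit circle then gives
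\[
\big(\E_{A,B'}|F(t)-F(0)|^{2\beta}\big)^{1/2}\le Ct^\beta\sum_{j\ge1}e^{-cj^2}(|x|+j)^{\beta(\nu+1)}\det\big(\widehat W^*\widehat W+(|x|+j)^2\big)^\beta .
\]
By the conditional Cauchy--Schwarz inequality and \eqref{What}, the double integral in \eqref{small} with $F(t)-F(0)$ in place of $F(t)$ is at most $Ct^\beta\cN_n$. By Minkowski's inequality, we may therefore replace $F(t)$ by $F(0)$.

\emph{The main term.} Let $E=\ker\widehat W^*$, which has dimension $\nu+1$. Let $G$ be the compression of $A$ to $E$, and put $\zeta=r^{-2}b^*(W'^*W')^{-1}b$. Then
\[
|F(0)|=(1+\zeta)\det(W'^*W')\,|\det(G-x)| .
\]
The projection of $e_1$ onto $E$ has squared length $1/(1+\zeta)$. Choose the first basis vector of $E$ in its direction. Given $\widehat W$, the matrix $G$ has density $g_1$, and $A_{11}$ is correlated only with $G_{11}$, with correlation $1/(1+\zeta)$. Hence the conditional expectation of $g_1(\cdot)\,|\det(G-x)|^\beta$ is continuous in $\zeta$ and is at most $Ce^{-cx^2}$.

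As in \eqref{What},
\[
\E\big[\zeta^\beta\det(W'^*W')^\beta\big]\le C(t/r^2)^\beta\cN_n .
\]
In the limit $n\to\infty$ followed by $t\to0$, we may therefore put $\zeta=0$, $A_{11}=G_{11}$ and $\Theta=1$. The bound on $\Theta$ and \eqref{What} provide a majorant in $(r,x)$. Finally, \eqref{moment} gives
\[
\frac{4C_{n,1}}{\cN_n}\,\E\det(W'^*W')^\beta\longrightarrow\frac{4(\beta/2)^{\beta(\nu+1)}\Gamma(\frac\beta2)}{\Gamma(\frac{\beta(\nu+1)}2)\Gamma(\frac{\beta(\nu+2)}2)} .
\]
The substitution $G'=r^2G_{11}-(1+r^2)x$ yields the constant $b_{\beta,\nu}$.

For $\nu=0$ the determinant is $(G_{11}+G')/(1+r^2)$, and
\[
\int_0^1\frac{(1-r^2)\,r^{\beta-1}}{(1+r^2)^{\beta+1}}\dd r=\frac{2^{-\beta}}\beta .
\]
This gives $b_{1,0}=\sqrt{8/\pi}$ and $b_{4,0}=1/2$.
\end{proof}

\begin{thebibliography}{99}
\footnotesize

\bibitem{ADSV} Akemann G., Damgaard P.H., Splittorff K., Verbaarschot J.J.M., Spectrum of the Wilson Dirac operator at finite lattice spacings, \textit{Phys. Rev. D} \textbf{83} (2011), 085014, arXiv:1012.0752.

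\bibitem{AN} Akemann G., Nagao T., Random matrix theory for the Hermitian Wilson Dirac operator and the chGUE-GUE transition, \textit{J. High Energy Phys.} \textbf{2011} (2011), no.~10, 060.

\bibitem{AW} Aza\"is J.-M., Wschebor M., Level sets and extrema of random processes and fields, Wiley, Hoboken, NJ, 2009.

\bibitem{BH} Br\'ezin E., Hikami S., Characteristic polynomials of real symmetric random matrices, \textit{Comm. Math. Phys.} \textbf{223} (2001), 363--382.

\bibitem{DSV} Damgaard P.H., Splittorff K., Verbaarschot J.J.M., Microscopic spectrum of the Wilson Dirac operator, \textit{Phys. Rev. Lett.} \textbf{105} (2010), 162002, arXiv:1001.2937.

\bibitem{EKS} Edelman A., Kostlan E., Shub M., How many eigenvalues of a random matrix are real?, \textit{J. Amer. Math. Soc.} \textbf{7} (1994), 247--267.

\bibitem{F} Forrester P.J., Log-gases and random matrices, Princeton University Press, Princeton, NJ, 2010.

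\bibitem{Fy} Fyodorov Y.V., Kac--Rice inspired approach to non-Hermitian random matrices, arXiv:2506.21058.

\bibitem{K} Kieburg M., Mixing of orthogonal and skew-orthogonal polynomials and its relation to Wilson RMT, \textit{J. Phys. A} \textbf{45} (2012), 205203, arXiv:1202.1768.

\bibitem{KVZ12} Kieburg M., Verbaarschot J.J.M., Zafeiropoulos S., Eigenvalue density of the non-Hermitian Wilson Dirac operator, \textit{Phys. Rev. Lett.} \textbf{108} (2012), 022001, arXiv:1109.0656.

\bibitem{KVZpos} Kieburg M., Verbaarschot J.J.M., Zafeiropoulos S., Random matrix models for the Hermitian Wilson-Dirac operator of QCD-like theories, \textit{PoS} (Lattice 2012), 209.

\bibitem{KVZ13} Kieburg M., Verbaarschot J.J.M., Zafeiropoulos S., Spectral properties of the Wilson Dirac operator and random matrix theory, \textit{Phys. Rev. D} \textbf{88} (2013), 094502, arXiv:1307.7251.

\bibitem{KVZ15} Kieburg M., Verbaarschot J.J.M., Zafeiropoulos S., Dirac spectrum of the Wilson Dirac operator for QCD with two colors, \textit{Phys. Rev. D} \textbf{92} (2015), 045026, arXiv:1505.01784.

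\bibitem{TZ} Tribe R., Zaboronski O., The Ginibre evolution in the large-$N$ limit, \textit{J. Math. Phys.} \textbf{55} (2014), 063304.

\bibitem{V} Verbaarschot J.J.M., Spectrum of the QCD Dirac operator and chiral random matrix theory, \textit{Phys. Rev. Lett.} \textbf{72} (1994), 2531--2533.

\bibitem{Xiao} Xiao Z., Kawabata K., Luo X., Ohtsuki T., Shindou R., Level statistics of real eigenvalues in non-Hermitian systems, \textit{Phys. Rev. Research} \textbf{4} (2022), 043196.

\end{thebibliography}
\end{document}
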